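\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{bm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Ti}{Ti}

\begin{document}

\title{Comment on the induced interaction in two-dimensional Fermi gases with Rashba spin-orbit coupling: The exact weak-coupling correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gorkov--Melik-Barkhudarov correction in two-dimensional Fermi gases with Rashba spin-orbit coupling (SOC) was reported by Caldas {\it et al.} [Phys. Rev. A 88, 023615 (2013)] to be unaffected by weak SOC. Lee and Kim showed that the derivation was in error, and later found numerically [Phys. Rev. A 95, 033609 (2017)] that SOC weakens the correction. We derive the correction in the weak-coupling limit for every SOC strength, as one-dimensional integrals of elementary functions. The result differs qualitatively from both. The factor that reduces the transition temperature grows strictly with SOC, starting from $e$ with a nonanalytic cubic term. It reaches its global maximum of $3.999$, which we obtain in closed form, in a cusp where the inner Fermi circle shrinks to a point. At strong SOC it tends to unity, although the induced interaction itself grows logarithmically.
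\end{abstract}

\maketitle

Caldas {\it et al.}~\cite{Caldas2013} asked how Rashba spin-orbit coupling (SOC) modifies the Gorkov--Melik-Barkhudarov (GMB) correction~\cite{GMB1961,Heiselberg2000} in two dimensions. Without SOC, this correction divides the transition temperature by $e$ however weak the attraction is~\cite{Petrov2003}, so no quantitative estimate can omit it. They concluded that (i) weak SOC leaves the induced interaction unchanged, and (ii) the zero-SOC value is recovered at large SOC. Lee and Kim~\cite{Lee2016} showed that the calculation behind both claims is incorrect, without determining the correct answer. In a later numerical study~\cite{Lee2017}, they found a reduction factor that falls monotonically from $2.7$ and levels off near $1.5$, using a Fermi-surface average that they identified as an approximation. Two ingredients of a controlled calculation are known for positive chemical potential. Vafek and Wang~\cite{Vafek2011,Wang2014} derived the second-order pairing vertex and evaluated it numerically for the repulsive gas, and Pletyukhov and Konschuh~\cite{Pletyukhov2007} obtained the static spin susceptibilities. Here we carry out the Fermi-surface average analytically for both signs of the chemical potential, which settles (i) and (ii).

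We set $\hbar=m=k_B=1$. After a spin rotation about the $z$ axis, the one-body Hamiltonian is $k^2/2+\lambda\,\bm\sigma\cdot\mathbf k-\mu$ with $\lambda\ge0$. The contact coupling $g$ is related to the binding energy without SOC by $-1/g=\int d^2k\,(2\pi)^{-2}(k^2+E_b)^{-1}$. Let $\kappa=\sqrt{2\mu+\lambda^2}$ and $\alpha=\lambda/v_F$, where $v_F=\sqrt{2\pi n}$ is fixed by the density. The number equation gives $v_F^2=\kappa^2+\lambda^2$ for $\mu\ge0$ and $v_F^2=2\kappa\lambda$ for $\mu\le0$~\cite{Lee2016}. We therefore parametrize the two regimes by
\begin{equation*}
\eta=\frac{\lambda}{\kappa}=\frac{\alpha}{\sqrt{1-\alpha^2}}\quad(\alpha\le1/\sqrt2),\qquad
\zeta=\frac{\kappa}{\lambda}=\frac{1}{2\alpha^2}\quad(\alpha\ge1/\sqrt2).
\end{equation*}
The quantity of interest is $C=\lim\ln(T_c^{(0)}/T_c)$, where $T_c^{(0)}$ is the mean-field transition temperature and the limit is $E_b\to0$ at fixed $n$ and $\lambda$. It is given for all $\alpha$ by Eqs.~(\ref{weak}) and (\ref{strong}) below. From these we prove that $C$ increases strictly for $0<\alpha<1/\sqrt2$, that
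\begin{align}
C&=1+\tfrac{5}{12}\alpha^3-\tfrac1{12}\alpha^4+O(\alpha^5) &&(\alpha\to0),\label{small}\\
C&=\frac{4\ln(2\alpha)-1}{2\alpha^2}+O(\alpha^{-6}\ln\alpha) &&(\alpha\to\infty),\label{large}
\end{align}
and that for every $\alpha$,
\begin{equation}
0<C\le C_L=1-\frac{3\sqrt3}{4\pi}+\frac{9}{2\pi}\Ti_2\!\Big(\frac1{\sqrt3}\Big)=1.3860\ldots,
\label{max}
\end{equation}
where $\Ti_2(a)=\int_0^a t^{-1}\arctan t\,dt$. Equality holds only at the Lifshitz point $\alpha=1/\sqrt2$, where $e^{C_L}\simeq3.999$. The derivation uses the standard perturbative power counting of the GMB theory to reach Eq.~(\ref{average}), and makes no approximation afterwards.

We first determine which average of the induced interaction enters $T_c$. Label a state by its in-plane spin direction $\mathbf s$ and a signed momentum $p\in\mathbb R$, with $\mathbf k=p\,\mathbf s$. Both helicity branches are then described by
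\begin{equation*}
\xi=\frac{(p+\lambda)^2-\kappa^2}{2},\qquad P=\frac{1+\bm\sigma\cdot\mathbf s}{2},\qquad \sum_1=\int\frac{|p_1|\,dp_1\,d\theta_{\mathbf s_1}}{(2\pi)^2}.
\end{equation*}
The Fermi circles lie at $p=z_\pm=\pm\kappa-\lambda$ in both regimes. The density of states per spin is $N=N_0\max(1,\lambda/\kappa)$ with $N_0=1/2\pi$.

For spinors $\varphi_1$ and $\varphi_2$, write $[12]=\varphi_{1\uparrow}\varphi_{2\downarrow}-\varphi_{1\downarrow}\varphi_{2\uparrow}$. The antisymmetrized contact vertex is $V_{12,34}=g[12]^*[34]$. The time-reversed state $\bar1$ has momentum $-\mathbf k_1$ and spinor $(-\varphi_{1\downarrow}^*,\varphi_{1\uparrow}^*)$, so that $[1\bar2]=\langle2|1\rangle$. The first-order amplitude between any two Cooper pairs $(1,\bar1)$ and $(2,\bar2)$ is thus $g$. The static second-order particle-hole term is
\begin{equation*}
\delta\Gamma(1,2)=-\sum_{3,4}\chi_{34}\left(V_{1\bar3,24}V_{\bar14,\bar2\bar3}-V_{1\bar3,\bar24}V_{\bar14,2\bar3}\right),\qquad
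\chi_{34}=\frac{f_3-f_4}{\xi_4-\xi_3},
\end{equation*}
where $f=\theta(-\xi)$ and momentum conservation is implied. The first product equals $-g^2\langle1|3\rangle\langle3|\bar2\rangle\langle\bar2|4\rangle\langle4|1\rangle$, and the second term follows from it by $2\to\bar2$. Hence $\delta\Gamma(1,2)=g^2[W(1,2)+W(1,\bar2)]$, with
\begin{equation}
W(1,2)=\sum_{3,4}\chi_{34}\tr(P_1P_3P_2P_4)\,(2\pi)^2\delta(\mathbf k_1+\mathbf k_2-\mathbf k_3-\mathbf k_4).
\label{W}
\end{equation}
This is the vertex of Refs.~\cite{Vafek2011,Wang2014} in a different phase convention.

Without $\delta\Gamma$, the gap is the same for all states, and $T_c^{(0)}$ solves $K=-1/g$, where $K=\sum_1\tanh(\xi_1/2T)/4\xi_1=N\ln(1/T)+\mathrm{const}$. First-order perturbation theory about this uniform gap replaces $g$ by $g+g^2\bar\chi$. Here $g^2\bar\chi$ is the mean of $\delta\Gamma$ with the weight $\delta(\xi)/2N$ that the Cooper logarithm assigns to each pair. The condition becomes $K=-1/g+\bar\chi$, so that
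\begin{equation}
C=\frac{\bar\chi}{N},\qquad \bar\chi=\frac{1}{2N^2}\sum_{1,2}\delta(\xi_1)\delta(\xi_2)W(1,2).
\label{average}
\end{equation}
The first-order self-energy is a constant absorbed in $\mu$. The off-shell and frequency dependence of $\delta\Gamma$, the third-order vertex, and the second-order self-energy change $\ln T_c$ at first order in the coupling renormalized at the Fermi scale. They vanish as $E_b\to0$, as in the gas without SOC.

The step that makes Eq.~(\ref{average}) tractable is a reordering of the trace. Write the momentum constraint in Eq.~(\ref{W}) as an integral of plane waves over $\mathbf r$. The four angular averages then decouple, and each $Pe^{\pm i\mathbf k\cdot\mathbf r}$ becomes $[J_0(pr)\pm i\,\bm\sigma\cdot\hat{\mathbf r}J_1(pr)]/2$, a spin structure familiar from the Rashba Green's function~\cite{Imamura2004}. These four matrices commute, so $P_1P_3P_2P_4$ may be replaced by $P_1P_2P_3P_4$ under the average. Returning to momentum space, we get
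\begin{equation*}
\bar\chi=\frac1{2N^2}\int\frac{d^2q}{(2\pi)^2}\tr[S(\mathbf q)\Pi(\mathbf q)],
\end{equation*}
where $S$ and $\Pi$ are the matrix $M=\sum_{1,2}\Phi_{12}P_1P_2(2\pi)^2\delta(\mathbf k_1+\mathbf k_2-\mathbf q)$ for $\Phi_{12}=\delta(\xi_1)\delta(\xi_2)$ and $\Phi_{12}=\chi_{12}$, respectively.

Since $\Phi$ is symmetric, $P_1P_2$ can be replaced in $M$ by $[1+\mathbf s_1\cdot\mathbf s_2+\bm\sigma\cdot(\mathbf s_1+\mathbf s_2)]/4$. The component transverse to $\mathbf q$ averages to zero. Put $x=q/2$, $\sigma=\bm\sigma\cdot\hat{\mathbf q}$, $u=(p_1+p_2)/2$, and $v=(p_1-p_2)/2$; the last two are a signed version of the elliptic coordinates of Ref.~\cite{Wang2014}. The constraint implies
\begin{equation*}
1+\mathbf s_1\cdot\mathbf s_2=\frac{2(x^2-v^2)}{p_1p_2},\qquad
(\mathbf s_1+\mathbf s_2)\cdot\hat{\mathbf q}=\frac ux(1+\mathbf s_1\cdot\mathbf s_2),
\end{equation*}
and the angular average of $(2\pi)^2\delta(\mathbf k_1+\mathbf k_2-\mathbf q)$ is $[(u^2-x^2)(x^2-v^2)]^{-1/2}$. Therefore
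\begin{equation}
M=\frac1{8\pi^2}\int dp_1dp_2\,\Phi_{12}\,\rho\,\Big(1+\frac{u\sigma}{x}\Big),\qquad \rho=\sqrt{\frac{x^2-v^2}{u^2-x^2}}.
\label{M}
\end{equation}
Here and below, a term is zero wherever its radicand is negative. For $S$, the delta functions set $p_1,p_2\in\{z_+,z_-\}$. Writing $\Pi=N_0Z$ with $Z=X+\sigma Y$, we obtain
\begin{equation}
C=\frac{\kappa}{\pi\max(\kappa,\lambda)^3}\int_0^\infty dx\sum_{j=\pm,0}S_j\,(xX+u_jY),\qquad
S_\pm=\frac{x}{\sqrt{z_\pm^2-x^2}},\quad S_0=2\sqrt{\frac{x^2-\kappa^2}{\lambda^2-x^2}},
\label{master}
\end{equation}
with $u_\pm=z_\pm$ and $u_0=-\lambda$. The weights satisfy $\sum_j\int xS_j\,dx=\pi\max(\kappa,\lambda)^2$.

The polarization function $Z$ is needed next. Up to normalization, $X$ and $Y$ are the susceptibilities $\chi^{zz}$ and $\chi^{zx}$, given for $\mu>0$ in Ref.~\cite{Pletyukhov2007}. To cover both regimes, we determine $Z$ from its limits and its derivative in $\kappa$ at fixed $x$ and $\lambda$. Since $\xi_1-\xi_2=2(u+\lambda)v$, Eq.~(\ref{M}) gives
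\begin{equation*}
Z=\frac1{4\pi}\int_{\mathcal D}\frac{du\,dv}{|(u+\lambda)v|}\,\rho\,\Big(1+\frac{u\sigma}{x}\Big),\qquad
\mathcal D:\ \big||u+\lambda|-|v|\big|<\kappa<|u+\lambda|+|v|.
\end{equation*}
For $\kappa\to\infty$, the part $|v|<x<|u|$ is $O(\kappa^{-2})$. In the part $|u|<x<|v|$, the allowed $v$ have total length $4|u+\lambda|$, and $\rho/|v|\to(x^2-u^2)^{-1/2}$. For $\kappa\to0$, the region shrinks onto the lines $|v|=|u+\lambda|$. Only their crossing then contributes, with the scale-invariant weight $4\int_0^\infty U^{-1}\ln[(U+1)/|U-1|]\,dU=2\pi^2$. Thus
\begin{equation}
Z\big|_{\kappa\to\infty}=1,\qquad Z\big|_{\kappa\to0^+}=\frac\pi2\,\frac{x-\lambda\sigma}{\sqrt{\lambda^2-x^2}}.
\label{limits}
\end{equation}

Differentiating with respect to $\mu$ places one state on a Fermi circle. With principal values understood,
\begin{equation*}
\partial_\kappa Z=-\sum_{i=\pm}|z_i|\,\big\langle\{P,G(\mathbf q-z_i\mathbf s)\}\big\rangle_{\mathbf s},\qquad
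G(\mathbf k)=\frac{2}{\kappa^2-(\bm\sigma\cdot\mathbf k+\lambda)^2}=\frac1\kappa\sum_{j=\pm}j\,\frac{z_j+\bm\sigma\cdot\mathbf k}{z_j^2-k^2}.
\end{equation*}
We eliminate $\mathbf s\cdot\mathbf q$ from the numerator in favor of $D_{ij}=z_j^2-z_i^2-q^2+2z_i\,\mathbf s\cdot\mathbf q$, which leaves
\begin{equation*}
\kappa\,\partial_\kappa Z=-\frac12\sum_{i,j}j\sgn z_i\left\{1+\frac{z_j-z_i}{q}\sigma+[q^2-(z_j-z_i)^2]\Big(1+\frac{z_i+z_j}{q}\sigma\Big)\langle D_{ij}^{-1}\rangle\right\}.
\end{equation*}
The remaining angular integral is elementary,
\begin{equation*}
\langle D_{ij}^{-1}\rangle=\frac{\sgn(z_j^2-z_i^2-q^2)}{\sqrt{[q^2-(z_i+z_j)^2][q^2-(z_i-z_j)^2]}}.
\end{equation*}
With $\epsilon=\sgn(\kappa-\lambda)$, the sum is
\begin{equation}
\kappa\,\partial_\kappa Z=\frac\epsilon2\frac{x+z_+\sigma}{\sqrt{x^2-z_+^2}}+\frac12\frac{x+z_-\sigma}{\sqrt{x^2-z_-^2}}
-\epsilon\,\theta\big(\epsilon(x-\kappa)\big)\Big(1-\frac{\lambda\sigma}{x}\Big)\sqrt{\frac{x^2-\kappa^2}{x^2-\lambda^2}}+\theta(\lambda-\kappa)\frac{\kappa\sigma}{x}.
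\label{flow}
\end{equation}
When this is inserted into Eq.~(\ref{master}), the overlaps of $S_\pm$ with the first two terms follow from
\begin{equation}
\int_{|z'|}^{|z|}\frac{x(x^2+zz')\,dx}{\sqrt{(z^2-x^2)(x^2-z'^2)}}=\frac\pi4(z+z')^2\qquad(|z'|<|z|).
\label{overlap}
\end{equation}

In the weak SOC regime ($\mu\ge0$), we choose units with $\kappa=1$ and $\lambda=\eta$, put $b=1+\eta$, and write $Z=1-\int_1^\infty\partial_{\kappa'}Z\,d\kappa'$. The constant contributes $1$ to $C$. Only three other products have overlapping supports: $S_-$ with the first term of Eq.~(\ref{flow}), $S_-$ with the third, and $S_0$ with the first. In this order, they give
\begin{equation}
C=1+\frac{-F_1+F_2-F_3}{2\pi},
\label{weak}
\end{equation}
where
\begin{equation*}
F_1=\frac\pi4\int_1^{1+2\eta}(1+2\eta-\kappa')^2\frac{d\kappa'}{\kappa'},\qquad
F_2=\int_1^bA(\kappa')\frac{d\kappa'}{\kappa'},\qquad
F_3=\int_{1-\eta}^1\frac{B(\eta,y)}{y+\eta}\,dy,
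\end{equation*}
and, with $t=x^2$ and $y=\kappa'-\eta$,
\begin{equation}
A=\int_{\kappa'^2}^{b^2}dt\,\frac{t+\eta b}{\sqrt{t(t-\eta^2)}}\sqrt{\frac{t-\kappa'^2}{b^2-t}},\qquad
B=\int_{\max(\eta,y)^2}^1dt\,\frac{(t-\eta y)\sqrt{1-t}}{\sqrt{t(t-\eta^2)(t-y^2)}}.
\label{AB}
\end{equation}
Integrating over $\kappa'$ or $y$ first yields the explicit forms
\begin{align*}
F_1&=\frac\pi4\left[(1+2\eta)^2\ln(1+2\eta)-2\eta-6\eta^2\right],\\
F_2&=2\int_1^bdx\,\frac{(x^2+\eta b)\big(x\arcosh x-\sqrt{x^2-1}\big)}{\sqrt{(b^2-x^2)(x^2-\eta^2)}},\\
F_3&=2\int_{\max(\eta,1-\eta)}^1dx\sqrt{\frac{1-x^2}{x^2-\eta^2}}\left[\frac{x^2+\eta^2}{\sqrt{x^2-\eta^2}}\arcosh\frac{x^2+\eta(1-\eta)}{x}-\eta\arccos\frac{1-\eta}{x}\right].
\end{align*}

In the strong SOC regime ($\mu\le0$), we choose $\lambda=1$ and $\kappa=\zeta$, put $a=1-\zeta$, and integrate Eq.~(\ref{flow}) upward from $\kappa'=0$. There are five contributions to $2\pi C/\zeta$. The initial value in Eq.~(\ref{limits}) paired with $S_\pm$ gives $\frac\pi4(1+w)^2\ln[(1+w)/\zeta]-\frac\pi2w$, where $w=1\mp\zeta$. The first two terms of Eq.~(\ref{flow}), taken together and paired with $S_-$, give $\pi\zeta(2+\zeta)$ by Eq.~(\ref{overlap}). The last term paired with all three weights gives $-2\pi\zeta(2-\zeta)$. The third term paired with $S_\pm$ gives $I(1\mp\zeta)$ below. Finally, the initial value and the first term paired with $S_0$ give $I_0$. The total is
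\begin{equation}
C=\frac{L(\zeta)-2\zeta^2+3\zeta^3}{2}+\frac{\zeta}{2\pi}\left[I(1+\zeta)+I(1-\zeta)+I_0\right],
\label{strong}
\end{equation}
where
\begin{align*}
L(\zeta)&=\frac\zeta4\sum_\pm(2\pm\zeta)^2\ln\frac{2\pm\zeta}{\zeta}-\zeta,\\
I(w)&=2\int_0^{\min(\zeta,w)}dx\,\frac{x^2+w}{\sqrt{(w^2-x^2)(1-x^2)}}\left[\sqrt{\zeta^2-x^2}-x\arccos\frac x\zeta\right],\\
I_0&=2\int_\zeta^1dx\sqrt{\frac{x^2-\zeta^2}{1-x^2}}\,Q,\qquad Q=\frac{(1+x^2)\,\Theta}{\sqrt{1-x^2}}+\theta(x-a)\arccos\frac ax.
\end{align*}
Here $\Theta=\pi$ for $x\le a$, and $\Theta=\arccos[(x^2-a)/(\zeta x)]$ for $x\ge a$.

Equations~(\ref{weak}) and (\ref{strong}) start from opposite limits in Eq.~(\ref{limits}), so their agreement at $\mu=0$ is a nontrivial check. At $\eta=1$, we have $F_3=0$ and $F_1=\frac{9\pi}4\ln3-2\pi$. The substitution $x^2=1+3\sin^2\phi$ and the identity $\int_0^{\pi/2}\arsinh(t\sin\phi)\,d\phi=\Ti_2(t)$ give
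\begin{equation*}
F_2=6\int_0^{\pi/2}(1+\sin^2\phi)\arsinh(\sqrt3\sin\phi)\,d\phi-\frac{8\pi}3-\sqrt3=9\Ti_2(\sqrt3)-2\pi-\frac{3\sqrt3}2.
\end{equation*}
At $\zeta=1$, we have $I(0)=I_0=0$. Setting $x=\cos\phi$ and integrating by parts gives
\begin{equation*}
I(2)=9\Ti_2(1/\sqrt3)+2\pi-\frac{3\sqrt3}{2}-\frac{9\pi}{4}\ln3.
\end{equation*}
Since $\Ti_2(\sqrt3)=\Ti_2(1/\sqrt3)+\frac\pi4\ln3$, both regimes yield the value $C_L$ in Eq.~(\ref{max}).

The claim (i) fails because $C$ is strictly increasing in $\eta$. To show this, we bound the derivative of each $F$. The function $B$ is symmetric in its two arguments, which we denote by $y_<<y_>$. Differentiation, followed in the second case by an integration by parts, gives
\begin{equation*}
\frac{\partial B}{\partial y_<}=-(y_>-y_<)\int_{y_>^2}^1\frac{\sqrt{t(1-t)}\,dt}{(t-y_<^2)^{3/2}(t-y_>^2)^{1/2}},\qquad
\frac{\partial B}{\partial y_>}=2(y_>-y_<)\int_{y_>^2}^1\frac{dt}{\sqrt{t-y_>^2}}\frac{d}{dt}\sqrt{\frac{t(1-t)}{t-y_<^2}}.
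\end{equation*}
Both are negative. The integrand of $F_3$ thus decreases with $\eta$, and
\begin{equation*}
F_3'\le B(\eta,1-\eta)\le B(0,1-\eta)=\pi\eta(1-\eta/2).
\end{equation*}
In $A$, the first factor is at least its value $\beta=\sqrt{1+2\eta}$ at $t=b^2$. Hence $A\ge\frac\pi2\beta(b^2-\kappa'^2)$ and $F_2\ge\frac\pi2\beta\eta^2$. After rescaling $t$ by $b^2$ and $\kappa'$ by $b$, $F_2/b^2$ is an integral over $(1/b,1)$ whose integrand increases with $\eta/b$. Therefore
\begin{equation*}
F_2'\ge\frac{2F_2+A(1)}{b}\ge\pi\eta\beta\,\frac{1+3\eta/2}{1+\eta}.
\end{equation*}
Lastly, $F_1'=\pi(\beta^2\ln\beta^2-2\eta)\le2\pi\eta(\beta-1)$, because $\ln\beta^2\le\beta-1/\beta$. The three bounds combine to
\begin{equation}
\frac{dC}{d\eta}\ge\frac{\eta(2+\eta)}{4}\left(1-\frac{\sqrt{1+2\eta}}{1+\eta}\right)>0.
\label{mono}
\end{equation}

For small $\eta$, expanding the smooth factors in Eq.~(\ref{AB}) gives
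\begin{equation*}
A=\frac\pi2(b^2-\kappa'^2)\left[1+\frac{4\eta b}{3b^2+\kappa'^2}+\frac{\eta^2}2+O(\eta^3)\right],\qquad
B=\frac\pi2(1-y^2)\left[1-\frac{4\eta y}{1+3y^2}+\frac{\eta^2}2+O(\eta^3)\right].
\end{equation*}
Up to $O(\eta^5)$, this leads to
\begin{equation*}
\frac{F_1}\pi=\frac{2\eta^3}3-\frac{\eta^4}3,\qquad
\frac{F_2}\pi=\frac{\eta^2}2+\frac{2\eta^3}3+\frac{\eta^4}{24},\qquad
\frac{F_3}\pi=\frac{\eta^2}2-\frac{5\eta^3}6+\frac{13\eta^4}{24}.
\end{equation*}
The quadratic terms cancel, and Eq.~(\ref{small}) follows from $\eta=\alpha+O(\alpha^3)$. Since $C$ is even in $\lambda$, the leading term $|\lambda|^3$ is nonanalytic and cannot be obtained from a Taylor expansion in the SOC.

The claim (ii) is decided by the identity
\begin{equation}
2\int_0^1\frac{xQ\,dx}{\sqrt{1-x^2}}=\pi h(\zeta),\qquad h(\zeta)=2\ln\frac2\zeta-1+2\zeta-\frac{\zeta^2}4.
\label{h}
\end{equation}
To verify it, note that the second term of $Q$ contributes $\pi\zeta$. After an integration by parts, the first contributes $-\int_0^\pi[2\ln(1-x_1^2)+x_1^2]\,d\Theta$, where $x_1$ is the positive root of $x^2-\zeta x\cos\Theta-a=0$. The other root is $x_2(\Theta)=-x_1(\pi-\Theta)$, so the integrand can be averaged over both roots. Using $(1-x_1^2)(1-x_2^2)=\zeta^2\sin^2\Theta$ and $x_1^2+x_2^2=\zeta^2\cos^2\Theta+2a$, we obtain Eq.~(\ref{h}).

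The integral $I_0$ differs from Eq.~(\ref{h}) only in that $x$ is replaced by $\sqrt{x^2-\zeta^2}$, a change of at most $\min(x,\zeta^2/x)$. For small $\zeta$, $Q$ is bounded on $x<1/2$, and the region $x>1/2$ is controlled by Eq.~(\ref{h}) itself. Hence $I_0=\pi h+O(\zeta^2\ln\zeta)$. Together with $I(1\pm\zeta)=O(\zeta^2)$, this gives
\begin{equation*}
\frac{\bar\chi}{N_0}=\frac C\zeta=2\ln\frac2\zeta-1+O(\zeta^2\ln\zeta),
\end{equation*}
which is Eq.~(\ref{large}). The induced interaction therefore grows without bound instead of returning to $g^2N_0$. Its effect on $T_c$ still disappears, because the density of states $N_0/\zeta$ of the ring-shaped Fermi sea~\cite{Cappelluti2007} grows faster.

It remains to prove Eq.~(\ref{max}) for $\zeta<1$. All three integrals in Eq.~(\ref{strong}) are nonnegative. The inequality $\ln(1+2/\zeta)\ge2/(1+\zeta)$ gives $L\ge\zeta$, and hence $C>0$. For the upper bound, the square of the fraction in $I(w)$ is $1+x^2(1+w)^2/[(w^2-x^2)(1-x^2)]$. For $w=1+\zeta$, it increases with $\zeta$ at fixed $x/\zeta$. Comparison with $\zeta=1$ then gives $I(1+\zeta)\le\pi c\zeta^2$, where $c=2C_L-\frac94\ln3=0.3001\ldots$. For $w=1-\zeta$, the bracket in $I(w)$ is convex in $x$ and thus at most $\zeta-x\le\zeta(1-x)$, while $x^2+w\le w(1+x)$. This gives $I(1-\zeta)\le\pi\zeta(1-\zeta)$. Consequently,
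\begin{equation}
2C\le L(\zeta)+(2+c)\zeta^3-\zeta^2+\zeta I_0/\pi,
\label{upper}
\end{equation}
with equality at $\zeta=1$. Expanding $\ln(1\pm\zeta/2)$ in $L$ gives $L'=(2+\frac32\zeta^2)\ln(2/\zeta)-3+\frac74\zeta^2-R$. The series $R$ starts at $\zeta^4$ and has positive coefficients, and $L'(1)=\frac{15}4\ln3-3$ shows that $R\le0.06\,\zeta^4$. With $\ln(2/\zeta)\ge\ln2+1-\zeta$, we find
\begin{equation*}
L'\ge0.386-2\zeta+4.22\,\zeta^2-1.5\,\zeta^3,
\end{equation*}
which is positive on $(0,1]$ and exceeds $0.47$ for $\zeta\ge0.66$.

For $\zeta\le0.66$, we use $\sqrt{x^2-\zeta^2}\le x\sqrt{1-\zeta^2}$ and Eq.~(\ref{h}) to get $\zeta I_0/\pi\le\zeta\sqrt{1-\zeta^2}\,h(\zeta)$. Because $\zeta h$ increases, $h$ decreases, and $\zeta\sqrt{1-\zeta^2}\le1/2$, this is at most $h(1/2)/2<1.356$. Both $L$ and the polynomial in Eq.~(\ref{upper}) are largest at $\zeta=0.66$. Hence $2C<1.178+0.226+1.356=2.760<2C_L$.

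For $\zeta\ge0.66$, every $x$ in $I_0$ exceeds $a$, and
\begin{equation*}
\Theta\le2\tan\frac\Theta2=2\sqrt{\frac{(1-x)(x+a)}{(1+x)(x-a)}}
\end{equation*}
implies $Q\le2/\sqrt{2\zeta-1}+\pi/2$. The substitution $x^2=\zeta^2+(1-\zeta^2)\sin^2\phi$, for which $x\ge\sin\phi$, shows that $\int_\zeta^1\sqrt{(x^2-\zeta^2)/(1-x^2)}\,dx\le1-\zeta^2$. Thus $\zeta I_0/\pi\le(1-\zeta^2)(1.486+\zeta)$, and Eq.~(\ref{upper}) gives
\begin{equation*}
2(C_L-C)\ge(1-\zeta)(0.284-1.186\,\zeta+1.3\,\zeta^2)>0.
\end{equation*}
This completes the proof of Eq.~(\ref{max}). Together with Eq.~(\ref{mono}), it shows that $C$ falls off at least linearly on both sides of the Lifshitz point, so the maximum is a cusp.

In addition, the transition temperature itself can be written out. With $p'=|p+\lambda|$, the pair bubble is $K=\frac1{2\pi}\int_0^\infty dp'\max(p',\lambda)\tanh(\xi/2T)/(p'^2-\kappa^2)$. Evaluating it for $T\ll\kappa^2$ with the same cutoff as in $1/g$, we obtain
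\begin{equation*}
T_c=\frac{e^{\gamma-C}}{\pi}\times
\begin{cases}
\kappa\sqrt{E_b}\,(1+\eta)^{(1+\eta)/2}(1-\eta)^{(1-\eta)/2}, & \mu\ge0,\\[2pt]
4\kappa^2(E_b/\lambda^2)^{\zeta/2}(1-\zeta)^{(1-\zeta)/2}(1+\zeta)^{-(1+\zeta)/2}, & \mu\le0,
\end{cases}
\end{equation*}
where $\gamma$ is Euler's constant. At $\lambda=0$ this reduces to the result of Ref.~\cite{Petrov2003}. In the same limit $E_b\to0$, the Berezinskii-Kosterlitz-Thouless temperature coincides with $T_c$, since the phase stiffness is much larger than $T_c$~\cite{Wang2014}. At strong SOC, weak coupling requires $\zeta\ln(\lambda^2/E_b)\gg1$, so the molecular limit $\lambda\to\infty$ at fixed $E_b$ is outside the scope of our result.

The trend in Eq.~(\ref{mono}) is opposite to the one found in Ref.~\cite{Lee2017}. There, the induced interaction between $\uparrow$ and $\downarrow$ spins was averaged over the Fermi momenta with no helicity spinors on the external lines. A Cooper pair on a Rashba Fermi circle mixes singlet and triplet components, and the gap equation requires the projectors $P_1$ and $P_2$ in Eq.~(\ref{W}). The plateau near $1.5$ in that work was obtained at fixed $E_b$ and is not directly comparable with Eq.~(\ref{large}).

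In conclusion, we have determined the weak-coupling GMB correction of the two-dimensional Rashba gas at all SOC strengths. The ratio $T_c^{(0)}/T_c$ rises from $e$ to its maximum of $3.999$ at $\lambda/v_F=1/\sqrt2$ and approaches unity at strong SOC, so neither claim (i) nor claim (ii) holds.

\begin{thebibliography}{}

\bibitem{Caldas2013}
H. Caldas, R. L. S. Farias, and M. Continentino, Phys. Rev. A {\bf 88}, 023615 (2013).

\bibitem{GMB1961}
L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP {\bf 13}, 1018 (1961).

\bibitem{Heiselberg2000}
H. Heiselberg, C. J. Pethick, H. Smith, and L. Viverit, Phys. Rev. Lett. {\bf 85}, 2418 (2000).

\bibitem{Petrov2003}
D. S. Petrov, M. A. Baranov, and G. V. Shlyapnikov, Phys. Rev. A {\bf 67}, 031601(R) (2003).

\bibitem{Lee2016}
J. Lee and D.-H. Kim, arXiv:1612.00600.

\bibitem{Lee2017}
J. Lee and D.-H. Kim, Phys. Rev. A {\bf 95}, 033609 (2017); arXiv:1701.02706.

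\bibitem{Vafek2011}
O. Vafek and L. Wang, Phys. Rev. B {\bf 84}, 172501 (2011); arXiv:1105.2041.

\bibitem{Wang2014}
L. Wang and O. Vafek, Physica C {\bf 497}, 6 (2014); arXiv:1307.7953.

\bibitem{Pletyukhov2007}
M. Pletyukhov and S. Konschuh, Eur. Phys. J. B {\bf 60}, 29 (2007); arXiv:0705.2419.

\bibitem{Imamura2004}
H. Imamura, P. Bruno, and Y. Utsumi, Phys. Rev. B {\bf 69}, 121303(R) (2004).

\bibitem{Cappelluti2007}
E. Cappelluti, C. Grimaldi, and F. Marsiglio, Phys. Rev. Lett. {\bf 98}, 167002 (2007).

\end{thebibliography}
\end{document}
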